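\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\MR}{\mathfrak{M}_{g,0,2r}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\ba}{\mathbf{a}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dist}{dist}

\title{A short proof that supermoduli space with\\ Ramond punctures is not projected}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

A complex supermanifold is a nilpotent thickening of an ordinary manifold, its \emph{bosonic reduction}, which one recovers by setting the odd functions to zero. The supermanifold is \emph{projected} if it retracts onto this reduction. The notion is of particular interest for the moduli spaces $\MM_{g,n,2r}$ of super Riemann surfaces of genus $g$ with $n$ Neveu-Schwarz (NS) punctures and $2r$ Ramond punctures, because a projection would allow one to compute superstring amplitudes by integrating out the odd moduli first. Donagi and Witten \cite{DW1} showed that there is no projection of $\MM_{g,0,0}$ for $g\ge 5$, or of $\MM_{g,n,0}$ for $1\le n\le g-1$. The first bound has since been lowered to $g \ge 4$ by Donagi and Noja \cite{DN} and to $g\ge3$ by Corr\^ea, Donagi and Noja \cite{CDN}. Ramond punctures were treated by Donagi and Ott \cite{DO}, who proved that $\MR$ is not projected for $g\ge 5r+1\ge 6$, and Wang \cite{Wang} extended their method to allow both kinds of puncture. This paper gives an elementary proof of the theorem of Donagi and Ott, with a better bound.

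\begin{theorem}\label{main}
If $r>0$ and $g\ge 2r+1$, then $\MR$ is not projected. In particular, it is not projected for $g\ge 5r+1\ge 6$.
\end{theorem}

The idea is that a projection would produce an ordinary meromorphic function which cannot exist. Let $\Conf_n(C)\subset C^n$ denote the space of $n$-tuples of distinct points on a curve $C$.

\begin{lemma}\label{key}
Let $g\ge2$ and $r>0$, and suppose that $\MR$ is projected. Let $x$ be any point on any compact Riemann surface $C$ of genus $g$. Then there are a local coordinate $z$ centered at $x$ and a symmetric meromorphic function $u(p_1,\dots,p_{2r})$ on $\Conf_{2r}(C)$ such that $u$ is holomorphic where no $p_i$ equals $x$, and
\begin{equation}\label{pole}
u=\frac{1}{4\,z(p_i)^2}+\frac{\text{\rm holomorphic}}{z(p_i)}
\end{equation}
near each point where $p_i=x$.
\end{lemma}

The lemma is proved by a computation in one disc around $x$. The bound on $g$ enters only in the following step.

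\begin{proof}[Proof of Theorem \ref{main}, assuming Lemma \ref{key}]
Take a curve $C_0$ of genus $2$ and a connected unramified cover $\pi:C\to C_0$ of degree $g-1$, for instance a cyclic one. Then $C$ has genus $g$. Choose $x\in C$ so that $\pi(x)$ is not one of the six Weierstrass points of $C_0$. If $\MR$ is projected, put
\[
F(q)=\sum u(p_1,\dots,p_{2r}),\qquad q\in C_0,
\]
where the sum runs over all $2r$-element subsets of the fiber $\pi^{-1}(q)$. This function is holomorphic away from $\pi(x)$. For $q$ near $\pi(x)$, exactly one point of the fiber is near $x$, and it lies in $\binom{g-2}{2r-1}$ of the subsets. This number is positive because $g\ge 2r+1$. By \eqref{pole}, $F$ has a pole of order exactly $2$ at $\pi(x)$. Since $F$ has no other pole, $\pi(x)$ is a Weierstrass point, a contradiction.
\end{proof}

For comparison, the proof in \cite{DO}, like that in \cite{Wang}, starts from the theorem of \cite{DW1} that the first obstruction class of $\MM_{2,1,0}$ is non-zero. It carries this class to $\MR$ through a moduli superstack of branched covers of super Riemann surfaces. That requires an existence theorem for the covers, their deformation theory, an immersion of the superstack into $\MR$, and a splitting of the normal sequence. We use none of these, no obstruction class, and no earlier non-projectedness result. Apart from the definition of $\MR$, our inputs are classical facts about ordinary curves.

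Several of our ideas have earlier sources. Keeping the punctures apart by placing them in a fiber of an unramified cover is the device used for NS punctures in \cite[Theorem 1.3]{DW1}. Regluing a disc along odd vector fields with poles is the standard odd Schiffer variation. The form $\beta$ of Section \ref{reglue} is a local, Ramond counterpart of the kernels on $C\times C$, with a pole on the diagonal, by which Donagi and Witten describe the obstruction class in \cite{DW2}. The argument closest in spirit to ours is that of \cite{DN}, which works over a purely bosonic test curve and expands those kernels to first order along the diagonal; our function $u$ corresponds to the second order term. Finally, the expansion that yields the double pole in \eqref{pole} is the one used in conformal field theory to find the weight $1/16$ of the spin field \cite{Ginsparg}.

Section \ref{proj} extracts from a projection the one function that we need. Section \ref{srs} recalls super Riemann surfaces with Ramond punctures and their odd vector fields. In Section \ref{reglue} we evaluate the function on reglued surfaces, and in Section \ref{moving} we prove Lemma \ref{key}. The appendix is not needed for Theorem \ref{main}. It uses Lemma \ref{key} with a somewhat longer final step to show that $\MR$ is not projected for \emph{all} $g\ge2$ and $r>0$ (Theorem \ref{all}).

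\section{Preliminaries: Projections of supermoduli space}\label{proj}

We work in the complex analytic category. An algebraic projection induces a holomorphic one, so our results hold in the algebraic category as well.

Let $g\ge2$, and write $\MM$ for the stack $\MR$. Its bosonic reduction $SM$ parameterizes the families over ordinary bases. Sending such a family $\XX$ to the family of curves $\XX_{bos}$ defines the forgetful map $SM\to M_g$. A \emph{projection} is a morphism $\MM\to SM$ whose restriction to $SM$ is identified with the identity. Until the end of Section \ref{moving} we assume that a projection is given. We use only the composite
\[
P:\MM\longrightarrow SM\longrightarrow M_g,
\]
which extends the forgetful map.

\medskip
\noindent\emph{A local function on $M_g$.} Fix $C$ and $x$ as in Lemma \ref{key}. Choose a holomorphic $1$-form $\alpha$ on $C$ that does not vanish at $x$. On a small disc $U$ around $x$, let $z$ be the coordinate with $z(x)=0$ and $dz=\alpha$. For a holomorphic vector field $v=v(z)\partial_z$ on $U\setminus x$, set
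\[
\res(v)=\operatorname{Res}_x(\alpha^2v)=\text{the coefficient of $z^{-1}$ in $v(z)$}.
\]
This vanishes if $v$ extends to $U$, and by the residue theorem it vanishes if $v$ extends to $C\setminus x$. Hence $\res$ is a linear form on $H^1(C,T_C)$.

Let $(W,0)$ be the base of the Kuranishi family of $C$. It is smooth, and $W\to M_g$ is \'etale. Its tangent space at $0$ is $H^1(C,T_C)$, where $v$ corresponds to the deformation over $\CC[s]/(s^2)$ in which a function $\phi$ on $C\setminus x$ is glued to $(1+sv)\phi$ on $U$. We fix a holomorphic function $t$ on $W$ with
\begin{equation}\label{t}
t(0)=0,\qquad dt|_0=\res.
\end{equation}

\noindent\emph{Families centered at $C$.} Consider bases $T=B\times\Spec A$, where $B$ is a point or a polydisc and $A$ is a finite dimensional local superalgebra. A family $\XX\in\MM(T)$ is \emph{centered at $C$} if it comes with an isomorphism $(\XX|_B)_{bos}\cong B\times C$ over $B$. The punctures are allowed to move with the point of $B$. Isomorphisms of centered families are required to induce the identity on $B\times C$.

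\begin{lemma}\label{Phi}
To each family $\XX\to T$ centered at $C$ one can assign an even nilpotent function $\Phi(\XX)$ on $T$, compatibly with isomorphisms and with base change. If $A$ is purely even, then $\Phi(\XX)$ is the value of $t$ on the deformation $\XX_{bos}$ of $C$.
\end{lemma}

\begin{proof}
On $B$, the map $P(\XX):T\to M_g$ is identified with the constant family $B \times C$, so it lifts to the constant map $B\to\{0\}\subset W$. Since $W\to M_g$ is \'etale and $T$ is a nilpotent thickening of $B$, this lift extends uniquely to $T\to W$. Let $\Phi(\XX)$ be the pullback of $t$. It is even, and it vanishes on $B$. The compatibilities follow from the uniqueness of the lift. The last statement holds because $P$ extends the forgetful map.
\end{proof}

This is our only use of the projection.\footnote{A projection of a finite \'etale cover of $\MM$ would serve equally well: define $\Phi(\XX)$ by averaging over the lifts of $T\to\MM$ to the cover. So our theorems also hold for such covers, for example when the punctures are labeled or a level structure is added.}

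\section{Preliminaries: Ramond punctures and superconformal vector fields}\label{srs}

A family of \emph{super Riemann surfaces with Ramond punctures} is a smooth proper family of relative dimension $1|1$, with a rank $0|1$ subbundle $\DD$ of its relative tangent bundle $\mathcal T$, such that the bracket $\DD^{\otimes2}\to\mathcal T/\DD$ has only simple zeros on each fiber. Its zero divisor is the \emph{Ramond divisor}; see \cite[Section 4]{Witten}. A vector field $V$ is \emph{superconformal} if $[V,\DD]\subset\DD$. All brackets are supercommutators.

\medskip
\noindent\emph{Spin structures.} Let $R=p_1+\dots+p_{2r}$ be a reduced divisor on $C$. A \emph{spin structure} on $(C,R)$ is a line bundle $L$ with an isomorphism $L^2\cong K_C(R)$. There are $2^{2g}$ spin structures up to isomorphism, one for each square root of $K_C(R)$ in $\Pic(C)$. Since $L^{-2}\cong T_C(-R)$, the product $fh$ of two sections of $L^{-1}$ is a vector field on $C$.

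A spin structure defines a super Riemann surface $X$ with $\OO_X=\OO_C\oplus\Pi L$, as follows. Let $z$ be any local coordinate and $e$ a local frame of $L^{-1}$. Then $e^2=w(z)\partial_z$, where $w$ is a local equation for $R$. The dual frame $\theta$ of $L$ is an odd coordinate on $X$, and $\DD$ is generated by
\[
D=\partial_\theta+w\theta\partial_z .
\]
We have $D^2=w\partial_z$, so the Ramond divisor is $w=0$. The same construction applies to a family of spin structures over an ordinary base.

\medskip
\noindent\emph{Odd superconformal vector fields.} For a local section $f=a(z)e$ of $L^{-1}$, put
\[
G_f=a\,(\partial_\theta-w\theta\partial_z).
\]
Here $a\partial_\theta$ is the contraction $L\to\OO_C$ with $f$, and $aw\theta\partial_z$ is the map $\OO_C\to L^{-1}K_C\subset L$ sending $\phi$ to $f\,d\phi$. Therefore neither $G_f$ nor $\DD$ depends on the choice of $z$ and $e$.

\begin{lemma}\label{bracket}
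The vector field $G_f$ is superconformal. The even superconformal vector field $[G_f,G_h]$ acts on $\OO_C$ as $-2fh$.
\end{lemma}

\begin{proof}
The bracket $[G_f,D]$ sends $z$ to $aw-aw=0$ and $\theta$ to $wa'\theta$, so it equals $wa'\theta D$. If $h=b(z)e$, then
$[G_f,G_h]z=G_f(-bw\theta)+G_h(-aw\theta)=-2abw$.
\end{proof}

\section{Regluing a disc}\label{reglue}

Fix $R$ and $L$, and let $X$ be the corresponding super Riemann surface. We allow $x$ to lie in $R$.

Let $A$ be a finite dimensional local superalgebra. Let $\gamma$ be an automorphism of the sheaf of $A$-superalgebras $A\otimes\OO_X$ on $U\setminus x$ which preserves $\DD$ and is the identity modulo the maximal ideal of $A$. Take the trivial families $X|_{C\setminus x}\times\Spec A$ and $X|_U\times\Spec A$, and glue a function $\phi$ on the first to $\gamma\phi$ on the second. The distribution $\DD$ glues, hence so does its Ramond divisor, and we obtain a family $X_\gamma\in\MM(\Spec A)$ centered at $C$. We write $\Phi(\gamma)$ for $\Phi(X_\gamma)\in A$.

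Up to isomorphism, $X_\gamma$ does not change if we shrink $U$, or if we replace $\gamma$ by $\gamma_0\gamma$, where $\gamma_0$ is an automorphism of the same kind defined on all of $U$.

\medskip
\noindent\emph{Two odd parameters.} Let $f,h$ be germs at $x$ of meromorphic sections of $L^{-1}$. If $\eta\in A$ is odd, then $\eta G_f$ is an even superconformal vector field and $\eta^2=0$. So $1+\eta G_f$ is an automorphism of the above kind once $U$ is small enough. The even nilpotents in the Grassmann algebra $\CC[\eta_1,\eta_2]$ are the multiples of $\eta_1\eta_2$. We can therefore define a number $\beta(f,h)$ by
\begin{equation}\label{beta}
\Phi\big((1+\eta_1G_f)(1+\eta_2G_h)\big)=\beta(f,h)\,\eta_1\eta_2 .
\end{equation}

\begin{lemma}\label{form}
The form $\beta$ is $\CC$-bilinear, and it satisfies
\begin{enumerate}
\item[\emph{(a)}] $\beta(f,h)=0$ if $f$ is holomorphic at $x$;
\item[\emph{(b)}] $\beta(f,h)+\beta(h,f)=2\res(fh)$.
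\end{enumerate}
\end{lemma}

\begin{proof}
If $f$ is holomorphic, the first factor in \eqref{beta} is defined on all of $U$ and can be dropped. The family is then pulled back from $\CC[\eta_2]$, which has no non-zero even nilpotents. This proves (a).

For the rest, let $A=\CC[\eta_1,\eta_2,\eta_3,s]/(s^2,s\eta_1,s\eta_2,s\eta_3)$, with the $\eta_i$ odd and $s$ even. Let $V$ be an even superconformal vector field on $X|_{U\setminus x}$, acting on $\OO_C$ as $v$. We claim that
\begin{equation}\label{master}
\Phi\big((1+\eta_1G_{f_1})(1+\eta_2G_{f_2})(1+\eta_3G_{f_3})(1+sV)\big)
=\sum_{i<j}\beta(f_i,f_j)\,\eta_i\eta_j+\res(v)\,s .
\end{equation}
Indeed, the left side is even and nilpotent, so it is a linear combination of the $\eta_i\eta_j$ and $s$. Since $\Phi$ commutes with base change, each coefficient can be found by setting the other variables to zero. The coefficient of $\eta_i\eta_j$ is then given by \eqref{beta}. The coefficient of $s$ is given by \eqref{t} and the last statement of Lemma \ref{Phi}.

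For $\lambda,\mu\in\CC$ we have $(1+\lambda\eta G_f)(1+\mu\eta G_h)=1+\eta G_{\lambda f+\mu h}$. Hence substituting $(\lambda\eta_1,\mu\eta_1,\eta_2,0)$ for $(\eta_1,\eta_2,\eta_3,s)$ in \eqref{master} shows that $\beta$ is linear in its first argument. Substituting $(\eta_1,\lambda\eta_2,\mu\eta_2,0)$ does the same for the second.

Finally, the rule of signs gives
\[
(1+\eta_2G_h)(1+\eta_1G_f)=(1+\eta_1G_f)(1+\eta_2G_h)\big(1+\eta_1\eta_2[G_f,G_h]\big).
\]
Apply $\Phi$ to both sides. On the right use \eqref{master} with $\eta_3=0$, $s=\eta_1\eta_2$ and $V=[G_f,G_h]$, so that $v=-2fh$ by Lemma \ref{bracket}. The result is
\[
\beta(h,f)\,\eta_2\eta_1=\big(\beta(f,h)-2\res(fh)\big)\,\eta_1\eta_2,
\]
which is (b).
\end{proof}

\section{Moving the Ramond punctures}\label{moving}

Suppose that $x\notin R$. Near $x$, the bundle $L^{-1}$ has a frame $\sigma$ with $\sigma^2=\partial_z$, unique up to sign. Since $\beta$ is bilinear, the number
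\[
u(R,L)=\beta\Big(\frac{\sigma}{z},\frac{\sigma}{z^2}\Big)
\]
depends only on $R$ and the isomorphism class of the spin structure. We define $u(p_1,\dots,p_{2r})$ to be the average of $u(R,L)$ over the $2^{2g}$ spin structures. It is symmetric in the $p_i$.

\begin{proof}[Proof of Lemma \ref{key}]
Let $B$ be a small polydisc around a point $\ba=(a_1,\dots,a_{2r})$ of $\Conf_{2r}(C)$, and let $\mathcal R\subset B\times C$ be the tautological divisor. Squaring is an unramified covering between components of $\Pic(C)$, so the square roots of $K_C(R)$ fit into $2^{2g}$ line bundles $\LL$ on $B\times C$. For each of them, $\LL^{-2}\otimes K_C(\mathcal R)$ is trivial on the fibers, hence pulled back from $B$, hence trivial. Thus each $\LL$ is a family of spin structures. It suffices to prove the assertions of the lemma for $u(R,L)$ along one such family.

If no $a_i$ equals $x$, put $w=1$. If $a_i=x$, put $y=z(p_i)$ and $w=y-z$. After shrinking $U$ and $B$, the function $w$ is an equation for $\mathcal R$ on $B\times U$. Dividing any frame of $\LL^{-1}$ on $B\times U$ by the square root of a suitable unit, we get a frame $e$ with $e^2=w\partial_z$. The regluing in \eqref{beta}, with $f=e/z$ and $h=e/z^2$, can now be carried out on $B\times(U\setminus x)$. It gives a family over $B\times\Spec\CC[\eta_1,\eta_2]$ centered at $C$. By Lemma \ref{Phi},
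\[
H=\beta\Big(\frac ez,\frac e{z^2}\Big)
\]
is a holomorphic function on all of $B$.

In the first case $\sigma=e$, so $u(R,L)=H$ is holomorphic.

In the second case, fix a point of $B$ with $y\ne0$. For one of the two choices of $\sqrt y$, the germs of $e$ and $\sigma$ at $x$ are related by
\[
e=\sqrt y\,\sqrt{1-z/y}\;\sigma=\sqrt y\,\Big(1-\frac z{2y}+z^2\psi(z)\Big)\sigma,
\qquad \psi(0)=-\frac1{8y^2},
\]
with $\psi$ holomorphic at $0$. By Lemma \ref{form}(a), only the polar part of the first argument of $\beta$ matters. Hence
\[
\frac Hy=\beta\Big(\frac\sigma z,\frac\sigma{z^2}\Big)
-\frac1{2y}\,\beta\Big(\frac\sigma z,\frac\sigma z\Big)
+\beta\Big(\frac\sigma z,\psi\sigma\Big).
\]
The first term is $u(R,L)$. The second vanishes, since $\beta(\sigma/z,\sigma/z)=\res(z^{-2}\partial_z)=0$ by (b). The third equals $2\res(z^{-1}\psi\,\partial_z)=2\psi(0)$, by (b) and (a). Therefore
\[
u(R,L)=\frac1{4y^2}+\frac Hy,
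\]
which is \eqref{pole}.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Appendix}

In this section we remove the condition $g\ge2r+1$.

\begin{theorem}\label{all}
The supermoduli space $\MR$ is not projected for any $g\ge2$ and $r>0$.
\end{theorem}

We need two lemmas about ordinary curves. Let $C$ have genus $g\ge2$, let $n\ge2$, and let $\Delta=C^n\setminus\Conf_n(C)$ be the union of the diagonals.

\begin{lemma}\label{mero}
Let $E$ be a holomorphic line bundle on $C^n$. Every holomorphic section of $E$ over $\Conf_n(C)$ is meromorphic on $C^n$.
\end{lemma}

\begin{lemma}\label{const}
Let $N=\OO_C(2x)$. For all but finitely many $x\in C$, the only symmetric meromorphic sections of $N^{\boxtimes n}$ with poles contained in $\Delta$ are the constant functions.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{all}]
Take $n=2r$, and choose $x$ as in Lemma \ref{const}. If $\MR$ is projected, then the function $u$ of Lemma \ref{key} is a symmetric holomorphic section of $N^{\boxtimes n}$ over $\Conf_n(C)$. By Lemmas \ref{mero} and \ref{const} it is constant, which contradicts \eqref{pole}.
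\end{proof}

\begin{proof}[Proof of Lemma \ref{mero}]
This is a pseudoconcavity argument in the style of \cite{Andreotti}. Give $E$ a hermitian metric, and give $C$ the hyperbolic metric that is locally $|d\zeta|/(1-|\zeta|^2)$. Let $u$ be the section, and let $\rho(\bp)=\min_{i<j}\dist(p_i,p_j)$.

Fix $\ba\in\Delta$. At each of the distinct points among $a_1,\dots,a_n$, choose a centered coordinate $\zeta$ in which the metric has the above form. Choose $\delta>0$ so small that the discs $|\zeta|<3\delta$ are embedded and disjoint, and $E$ is trivial on the corresponding polydisc around $\ba$. For $\bp\notin\Delta$ near $\ba$ and $|\tau|\le\delta$, define $\bp^\tau$ by $\zeta(p_i^\tau)=\zeta(p_i)+\tau$ for all $i$. Then $\bp^\tau\notin\Delta$, so the maximum principle gives
\[
\|u(\bp)\|\le c\,\max_{|\tau|=\delta}\|u(\bp^\tau)\|,
\]
with $c \ge 1$ independent of $\bp$. Now let $\bp\to\ba$. If $i \ne j$ and $a_i=a_j$, then
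\[
\frac{\dist(p_i^\tau,p_j^\tau)}{\dist(p_i,p_j)}\longrightarrow\frac1{1-\delta^2}>1
\]
uniformly on $|\tau|=\delta$. If $a_i\ne a_j$, then $\dist(p_i^\tau,p_j^\tau)$ stays bounded below, while $\rho(\bp)\to0$. So there is $\lambda>1$ such that every $\bp\notin\Delta$ near $\ba$ admits a point $\bp'$ with
\begin{equation}\label{step}
\rho(\bp')\ge\lambda\rho(\bp),\qquad \|u(\bp)\|\le c\,\|u(\bp')\|.
\end{equation}

By compactness, we can choose $\varepsilon>0$, $\lambda>1$ and $c\ge1$ so that such a $\bp'$ exists whenever $0<\rho(\bp)<\varepsilon$. After at most $1+\log(\varepsilon/\rho(\bp))/\log\lambda$ applications of \eqref{step}, we reach the compact set $\{\rho\ge\varepsilon\}$, on which $u$ is bounded. Hence $\|u\|=O(\rho^{-\nu})$ for some positive integer $\nu$. The product of $u$ with the $\nu$-th power of a local equation of $\Delta$ is therefore locally bounded, and it extends holomorphically by Riemann's extension theorem.
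\end{proof}

\begin{proof}[Proof of Lemma \ref{const}]
We require of $x$ that $H^0(C,N)=\CC$ and that
\begin{equation}\label{vanish}
H^0(C,N^m K_C^{-k})=0\qquad\text{whenever } 2\le m\le n \text{ and } k\ge m .
\end{equation}
The first condition holds if $x$ is not a Weierstrass point. The bundle in \eqref{vanish} has negative degree unless $g=2$ and $k=m$, and in that case it has a non-zero section only if $NK_C^{-1}$ is $m$-torsion. This excludes finitely many $x$, since the map $x\mapsto\OO_C(2x)$ from $C$ to $\Pic(C)$ is not constant.

Start with a non-zero symmetric section. If it has a pole along a diagonal $p_i=p_j$, say of order $\ell\ge1$, replace it by its leading coefficient along that diagonal. This merges the two variables into one. Repeat until no pole is left. At each stage we have a non-zero meromorphic section, with poles only on diagonals, of an exterior product of bundles $N^mK_C^{-k}$, one for each variable. The section is symmetric in the variables that have not yet been merged, and these have $(m,k)=(1,0)$. The normal bundle of a diagonal is $K_C^{-1}$, so merging two variables replaces
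\[
(m_i,k_i),\ (m_j,k_j)\qquad\text{by}\qquad(m_i+m_j,\ k_i+k_j+\ell).
\]

We claim that every merged variable has $k\ge m$. If at least one of the two variables was already merged, this follows by induction from $\ell\ge1$. If neither was, the section is symmetric in $p_i$ and $p_j$, so $\ell$ is even and hence $\ell\ge2$.

The process ends with a non-zero holomorphic section. By the K\"unneth formula and \eqref{vanish}, it has no merged variable. So the original section was already holomorphic, and it lies in $H^0(C,N)^{\otimes n}=\CC$.
\end{proof}

\end{document}
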